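# The Complexity of Distributed Smooth Convex Optimization on Every Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to absolute constants, the complexity of smooth convex multi-agent optimization on every connected graph, for linear-span first-order methods. Suppose the local costs are convex and $L_f$-smooth, their average is $L$-smooth, and a minimizer lies within distance $R$ of the starting point. With $N=\sqrt{LR^2/\epsilon}$, accuracy $\epsilon$ at all agents takes $\Theta(N)$ gradient rounds and $\Theta(D+\Gamma N)$ communication rounds. Here $D$ is the diameter and $\Gamma$ is an explicit function of the graph and of $L_f/L$. One algorithm attains both bounds, in function value and in Bregman distance. On some graphs it improves polynomially on the known bounds in terms of the eigengap or the diameter. A gossip version removes the extra logarithm of the condition number from the best known bound in terms of global constants, for convex local costs.

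## 1 Introduction

Consider $m\ge2$ agents placed on the vertices of a connected undirected graph. Their common task is
$$\min_{x\in\mathbb R^d}F(x):=\frac1m\sum_{i=1}^m f_i(x),\tag{1}$$
where only agent $i$ can evaluate $\nabla f_i$ and messages travel along edges. Let $L_f$ bound the smoothness constants of the $f_i$ and let $L$ bound that of $F$. For a minimizer $x^\star$ with $\|x^\star\|\le R$, put
$$\kappa=\frac{L_f}{L},\qquad N=\sqrt{\frac{LR^2}{\epsilon}},\qquad \zeta^2=\frac1m\sum_i\|\nabla f_i(x^\star)\|^2 .$$

An algorithm for (1) is usually called optimal if it matches a lower bound on the worst graph with a given eigengap $\eta$. We ask for the optimal cost on the graph that the agents actually have.

**Related works.** The OPTRA method of Xu, Tian, Sun and Scutari [15] reaches Bregman distance $O(L_fR^2/T^2+R\zeta/T)$ with $T$ gradient rounds and $O(T/\sqrt\eta)$ communication rounds. They left open whether an optimal rate can be attained in the function error of the worst agent. Li and Lin [10] later obtained $O(\sqrt{L_f/\epsilon})$ gradient rounds and $O(\sqrt{L_f/(\eta\epsilon)})$ communication rounds in function value. This matches the lower bound on paths [14]. See [8] for the strongly convex case and [7] for stochastic gradients.

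These rates involve $L_f$, which can be $m$ times $L$. Running Nesterov's method over a spanning tree avoids $L_f$ and takes $O(DN)$ communication rounds. Scaman et al. [13] showed, for strongly convex problems, that the factor $D$ is necessary when $L_f$ is unrestricted.

Among gossip methods, Mudag [17] needs $O\big(\sqrt{L/(\mu\eta)}\,\log(2\kappa L/\mu)\log(1/\epsilon)\big)$ rounds when $F$ is $\mu$-strongly convex. Its authors conjectured that the term $\log(L/\mu)$ can be removed. Yarmoshik and Klimenko [16] still record a gap here. They describe a 2026 note (their reference KovKupRog26) showing that $\log\kappa$ is necessary on subdivided expanders, and they extend that bound to time-varying graphs. We know of no matching bounds for an arbitrary fixed graph when $L_f$ is prescribed, even for $L=L_f$.

**Summary of the contributions.** Let $\rho_r$ be the spectral-norm distance from the averaging matrix to the matrices that can be applied in $r$ communication rounds, and let
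$$\Gamma^2=\sum_{r\ge0}(2r+1)\min\{1,\kappa\rho_r^2\}.\tag{2}$$

- For every graph, all $L\le L_f$ and all $\epsilon<LR^2/4$, the complexity of (1) is $\Theta(N)$ gradient rounds and $\Theta(D+\Gamma N)$ communication rounds (Theorems 3 and 6). This holds in both metrics of [15], and neither bound depends on $\zeta$.
- A method that only multiplies by a gossip matrix needs $O(N)$ gradient rounds and $O(N\log(2\kappa)/\sqrt\eta)$ communication rounds, plus additive logarithmic terms (Theorem 4). With restarts, it attains the rate conjectured in [17] when the $f_i$ are convex.

**Technical novelties.** As in [1, 13, 15], our hard instances split a chain of quadratics among the agents. Those works use two distant groups of agents. We instead build one chain from a dual certificate for $\rho_r$, and a second whose links have agent-dependent lengths. For the upper bound, distant agents are attached to a well-connected core by an exact reformulation with relay variables.

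Several ingredients are borrowed. The iteration is accelerated gradient tracking [3, 12, 17], analyzed through inexact linear models [2]. Tracking errors are absorbed by Bregman terms, as in [10]. Approximating the averaging matrix by short-range matrices, and passing to a large well-connected subset, are ideas from the theory of asymptotic expanders [6]. The principle that a term of small curvature tolerates slow access underlies gradient sliding [9].

**Notations.** For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_1$ is the trace norm. A bold letter $\mathbf a=(a_i)$ is a family of vectors indexed by some of the agents and stacked as rows, and always $\|\mathbf a\|^2:=\frac1m\sum_i\|a_i\|^2$. We write $J=\mathbf 1\mathbf 1^\top/m$, and $J_S$ for the averaging matrix on a subset $S$. The Bregman divergence of $\psi$ is $\mathcal D_\psi(a,b)=\psi(a)-\psi(b)-\langle\nabla\psi(b),a-b\rangle$. All constants in $O,\Omega,\Theta$ are absolute.

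## 2 Problem formulation

### 2.1 Distributed optimization over networks

**Assumption 1.** Each $f_i$ is convex and $L_f$-smooth. The average $F$ is $L$-smooth, with $0<L\le L_f$, and has a minimizer $x^\star$ with $\|x^\star\|\le R$.

The class studied in [15] is the case $L=L_f$. We use the two metrics of that paper, divided by $m$:
$$\mathrm{FEM}(\mathbf x)=\max_iF(x_i)-F^\star,\qquad G(\mathbf x)=\frac1m\sum_i\mathcal D_{f_i}(x_i,x^\star).$$

**Network model.** The graph has vertex set $\mathcal V$, distance $\mathrm{dist}$ and diameter $D$. A matrix $P$ has *range* $r$ if $P_{ij}=0$ whenever $\mathrm{dist}(i,j)>r$. A *gossip matrix* is a symmetric positive semidefinite matrix $\mathcal L$ of range $1$ whose kernel is spanned by $\mathbf 1$. Its eigengap is $\eta=\lambda_2(\mathcal L)/\lambda_m(\mathcal L)$.

### 2.2 The averaging profile

Define
$$\rho_r=\min\{\|P-J\|: P\text{ has range }r\},\qquad r=0,1,\dots$$
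Each $\rho_r$ is the value of a semidefinite program, and $\Gamma$ is given by (2). All proofs are in the supporting material.

**Proposition 1.**

(a) The sequence $\rho_r$ is nonincreasing, with $\rho_0=1/2$ and $\rho_D=0$. Hence $1/2\le\Gamma\le D$.

(b) If $I,I'\subseteq\mathcal V$ and $\mathrm{dist}(I,I')>r$, then $\rho_r\ge\sqrt{|I||I'|}/m$.

(c) For each gossip matrix $\mathcal L$ there is a polynomial $P$ in $\mathcal L$, of degree at most $r$, with $P\mathbf 1=\mathbf 1$ and $\|P-J\|\le2e^{-2r\sqrt\eta}$. Hence $\Gamma=O(\log(2\kappa)/\sqrt\eta)$ and $D=O(\log m/\sqrt\eta)$.

The next result drives both the lower and the upper bound. It finds a large core $S$ that mixes quickly, and it assigns each agent $i$ a host $\pi(i)$ in the core.

**Proposition 2.** Let $h=\min\{r:\rho_r\le\kappa^{-1/3}/25\}$. Then $1\le h\le\min\{D,25\Gamma\}$. There are sets $S_0\subseteq S\subseteq\mathcal V$ with $|S_0|\ge m/2$, a map $\pi:\mathcal V\to S$ and a symmetric $W\in\mathbb R^{S\times S}$ with the properties below, where
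$$u_i=\mathrm{dist}(i,S_0),\qquad\alpha_r=\frac{|\{i:u_i>r\}|}m,\qquad\sigma^2=\sum_{r\ge0}(2r+1)\min\{1,\kappa\alpha_r\}.$$

(a) $W$ has range $2h$, $W\mathbf 1=\mathbf 1$, and $\|W-J_S\|\le\frac12\kappa^{-1/3}$.

(b) $\pi$ is the identity on $S$, is at most two-to-one, and satisfies $\mathrm{dist}(i,\pi(i))\le u_i$.

(c) For every integer $H\ge\Gamma$, $\frac\kappa m\sum_{i:u_i>H}u_i^2\le2\Gamma^2$.

(d) $\Gamma^2\le128(h^2+\sigma^2)$.

## 3 Lower complexity bounds

### 3.1 Decentralized first-order oracle

We use the synchronous form of the oracle of [15]; see also [13, 16]. Agent $i$ holds a subspace $\mathcal M_i\subseteq\mathbb R^d$, initially $\{0\}$.

- In a *gradient round*, each agent $i$ picks $x\in\mathcal M_i$ and adds $\nabla f_i(x)$ to $\mathcal M_i$.
- In a *communication round*, each agent adds the subspaces of its neighbors to its own.

Agent $i$ outputs a point of $\mathcal M_i$. The two kinds of round take time $1$ and $\tau_c$, respectively. Algorithms may depend on the graph and on $L,L_f,R,\epsilon$. As in those papers, the model does not limit message size.

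### 3.2 Lower complexity bounds

**Theorem 3.** Fix any connected graph, any $0<L\le L_f$, and $0<\epsilon<LR^2/4$. Suppose an algorithm achieves $\mathrm{FEM}\le\epsilon$ on all problems satisfying Assumption 1, in all dimensions. Then, in the worst case, it uses $\Omega(N)$ gradient rounds and $\Omega(D+\Gamma N)$ communication rounds. The same holds with $G$ in place of $\mathrm{FEM}$.

The hard instances are quadratic, and the communication bound allows unlimited local computation.

**Remark.** The lower bound of [15] also contains a term $R\zeta/T$, which is absent from our upper bounds. There is no conflict: as observed in [15], on their hard instance this term has the same order as $L_fR^2/T^2$.

## 4 Distributed algorithms

### 4.1 A general tracking scheme

Put $q=\kappa^{-3/2}/4000$. Let $P$ be a symmetric matrix on a set $S$ of agents, with
$$P\mathbf 1=\mathbf 1,\qquad\|P-J_S\|\le q.$$
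Given $M\ge L$ and local gradient information $\mathbf v^k$, computed at $\hat{\mathbf x}^k$, iteration $k=0,1,\dots$ reads
$$\begin{aligned}
\mathbf y^k&=P(\mathbf y^{k-1}+\mathbf v^k-\mathbf v^{k-1})\quad(k\ge1),\\
\mathbf x^{k+1}&=P\hat{\mathbf x}^k-\mathbf y^k/(4M),\\
\hat{\mathbf x}^{k+1}&=\mathbf x^{k+1}+\tfrac k{k+3}(\mathbf x^{k+1}-\mathbf x^k).
\end{aligned}\tag{3}$$
Initially $\hat{\mathbf x}^0=\mathbf x^0$, and the rows of $\mathbf y^0$ and $\mathbf v^0$ have the same mean.

The *gossip version* takes $S=\mathcal V$, $M=L$ and $v_i^k=\nabla f_i(\hat x_i^k)$. Its matrix $P$ is the polynomial of Proposition 1(c), of degree $\lceil\log(2/q)/(2\sqrt\eta)\rceil$. It starts from $\mathbf x^0=0$ and $\mathbf y^0=P^j\mathbf v^0$, and it returns $P^{j'}\mathbf x^T$. Here $j,j'$ are the least integers with
$$q^j\big(1+\zeta/(L_fR)\big)\le q^2,\qquad q^{j'}\le m^{-1/2}.$$
Any upper bound on $\zeta$ may replace $\zeta$, here and in the theorem.

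**Theorem 4.** Under Assumption 1, $T$ iterations of the gossip version use $T$ gradient rounds and
$$O\Big(\frac1{\sqrt\eta}\Big[T\log(2\kappa)+\log m+\log\Big(1+\frac\zeta{L_fR}\Big)\Big]\Big)$$
multiplications by $\mathcal L$.

(i) Both $\mathrm{FEM}$ and $G$ are $O(LR^2/T^2)$ at the output.

(ii) If $F$ is $\mu$-strongly convex, a restarted version with the same costs brings both below $\epsilon$ in $T=O\big(\sqrt{L/\mu}\,\log(2+\mu R^2/\epsilon)\big)$ iterations in total.

### 4.2 Relay reformulation

To match Theorem 3, an iteration may use only $O(\Gamma)$ communication rounds. Some agents may be much farther than that from the core, so the iteration cannot wait for them.

Take $S,\pi,W$ from Proposition 2, and put $H=\lceil25\Gamma\rceil$ and $\nu=20L_f$. Let $\mathcal R=\{i:\mathrm{dist}(i,\pi(i))>H\}$ be the set of *remote* agents. For $i\in\mathcal R$ let $n_i=\lceil\mathrm{dist}(i,\pi(i))/H\rceil$. Place variables $w_{i,0},\dots,w_{i,n_i}\in\mathbb R^d$ along a shortest path, at most $H$ edges apart, with the first at $\pi(i)$ and the last at $i$.

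Using Fenchel conjugates, define $\phi_i=(f_i^*-\frac1\nu\|\cdot\|^2)^*$. For $z=(x,w)$ set
$$\Phi(z)=\frac1m\sum_{i\notin\mathcal R}f_i(x)+\frac1m\sum_{i\in\mathcal R}\Big[\frac\nu2\|x-w_{i,0}\|^2+\frac{\nu n_i}2\sum_{l=1}^{n_i}\|w_{i,l}-w_{i,l-1}\|^2+\phi_i(w_{i,n_i})\Big],$$
$$\|z\|_\diamond^2=M\|x\|^2+\frac{4\nu}m\sum_{i\in\mathcal R}n_i\sum_{l=0}^{n_i}\|w_{i,l}\|^2,\qquad M=L+\frac{2\nu|\mathcal R|}m .$$

**Proposition 5.**

(a) $\phi_i$ is convex and $2L_f$-smooth, and $\nabla\phi_i\big(a-\frac2\nu\nabla f_i(a)\big)=\nabla f_i(a)$ for all $a$.

(b) $\min_w\Phi(x,w)=F(x)$. The minimum is attained with each $w_{i,l}$ on the segment from $x$ to $x-\frac2\nu\nabla f_i(x)$.

(c) $\Phi$ is convex and $1$-smooth with respect to $\|\cdot\|_\diamond$.

By (b), the reformulation has no penalty bias. By (a), one gradient of $f_i$ gives an exact gradient of $\phi_i$ at a shifted point, so no conjugate is ever evaluated.

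### 4.3 An optimal algorithm on every graph

**Algorithm 1.**

*Initialization.* Compute $\nabla F(0)$ over a breadth-first tree and broadcast it. Replace $f_i$ by $f_i+\langle\nabla F(0)-\nabla f_i(0),\cdot\rangle$, which changes neither $F$ nor $G$. Set $\mathbf x^0,\hat{\mathbf x}^0,w^0,\hat w^0,\mathbf p^{-1}$ to zero. Set every row of $\mathbf y^0$ to $(1-|\mathcal R|/m)\nabla F(0)$.

*For $k=0,\dots,T-1$:*

1. For $i\notin\mathcal R$, compute $g_i^k=\nabla f_i(\hat x^k_{\pi(i)})$. For $i\in\mathcal R$, compute
$$g_i^k=\nu(\hat x^k_{\pi(i)}-\hat w^k_{i,0}),\qquad p_i^k=\nabla f_i\big(\hat w^k_{i,n_i}+\tfrac2\nu p_i^{k-1}\big).$$
2. On $S$, apply (3) with $P=W^{12}$ and $v_c^k=\frac{|S|}m\sum_{i:\pi(i)=c}g_i^k$.
3. For $i\in\mathcal R$, put $\theta_{i,0}=g_i^k$, $\theta_{i,n_i+1}=p_i^k$, and $\theta_{i,l}=\nu n_i(\hat w^k_{i,l-1}-\hat w^k_{i,l})$ for $1\le l\le n_i$. Update
$$w^{k+1}_{i,l}=\hat w^k_{i,l}+\frac{\theta_{i,l}-\theta_{i,l+1}}{16\nu n_i},\qquad\hat w^{k+1}=w^{k+1}+\tfrac k{k+3}(w^{k+1}-w^k).$$

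*Output.* Compute the mean $\bar x^T$ of the rows of $\mathbf x^T$ over the tree, and send it to all agents.

**Theorem 6.** Under Assumption 1, on any connected graph, Algorithm 1 uses $T$ gradient rounds and at most $4D+26\lceil25\Gamma\rceil T$ communication rounds. All agents output the same point, and
$$\mathrm{FEM}=G=F(\bar x^T)-F^\star\le\frac{28LR^2}{(T+1)^2}.$$

Theorems 3 and 6 together give the main result.

**Corollary 7.** On every connected graph, for all $0<L\le L_f$ and $0<\epsilon<LR^2/4$, the optimal time to reach accuracy $\epsilon$ in either metric is
$$\Theta\Big((1+\tau_c\Gamma)\sqrt{\frac{LR^2}\epsilon}+\tau_cD\Big).$$

## 5 Examples

**A clique with a tail.** Attach a path of $n\ge2$ new vertices to a clique on $n^3$ vertices, and let $\kappa=1$. Then $D=n+1$. Inequality (4) below, applied to the clique, gives $\rho_r\le2/n$ for $r\ge1$, so $\Gamma^2\le10$. On the other hand, every gossip matrix has $1/\sqrt\eta=\Omega(n/\log n)$ by Proposition 1(c). For $N=n$, Algorithm 1 takes $O(n)$ communication rounds. The earlier guarantees $N/\sqrt\eta$ and $DN$ are both $\Omega(n^2/\log n)$, whatever the gossip weights.

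**The hypercube.** On $\{0,1\}^n$ the Laplacian has $\eta=1/n$. There are also two Hamming balls, each containing a constant fraction of the vertices, at distance $\Omega(\sqrt n)$. For $\kappa=1$, Proposition 1 gives $\Gamma=\Theta(\sqrt n)$. The communication complexity is therefore $\Theta(n+\sqrt n\,N)$.

**Subdivided expanders.** These are the graphs of the note described in [16]. Take a cubic expander [4, 5] on $n$ vertices, with $24\sqrt\kappa\le n=O(\sqrt\kappa)$, and replace each edge by a path of length $\ell$. Cauchy–Schwarz along each path shows that the Laplacian has $\eta=\Omega(\ell^{-2})$.

Some two original vertices are at distance at least $\ell\log_2(n/3)$. The balls of radius $\ell$ around them each contain an $\Omega(\kappa^{-1/2})$ fraction of the agents. Proposition 1 then gives $\Gamma=\Theta(\log(2\kappa)/\sqrt\eta)$. So the leading term in Theorem 4 is optimal in terms of $\eta$ and $\kappa$.

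## 6 Conclusion

The diameter and the quantity $\Gamma$ determine the communication complexity of (1) on every graph. This complexity is attained together with the centralized gradient complexity.

The lower bound concerns linear-span methods in high dimension. Algorithm 1 needs to know the graph and may relay many vectors over one edge, whereas the gossip version sends one vector per round. Our analysis uses convexity of each $f_i$, so it does not settle the conjecture of [17] for nonconvex local costs. We have not optimized the constants or run experiments.

# Supporting Material

## A Proofs of Propositions 1 and 2

For $I\subseteq\mathcal V$, the vectors $\mathbf 1/\sqrt m$ and $\mathbf 1_I/\sqrt m$ have norm at most one. Therefore
$$\|J-\tfrac1m\mathbf 1_I\mathbf 1_I^\top\|\le2\sqrt{1-|I|/m}.\tag{4}$$

### A.1 Proof of Proposition 1

(a) Only $\rho_0$ needs an argument. Averaging over permutations reduces a diagonal $P$ to $t\,\mathrm{Id}$, and $\|J-t\,\mathrm{Id}\|=\max\{|t|,|1-t|\}$.

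(b) If $P$ has range $r$, then $\mathbf 1_I^\top(J-P)\mathbf 1_{I'}=|I||I'|/m$.

(c) If $\eta=1$, then $J=\mathrm{Id}-\mathcal L/\lambda_m$. Otherwise, with $\mathsf T_r$ the Chebyshev polynomial, take
$$P=\mathsf T_r\Big(\frac{(\lambda_m+\lambda_2)\mathrm{Id}-2\mathcal L}{\lambda_m-\lambda_2}\Big)\Big/\mathsf T_r\Big(\frac{1+\eta}{1-\eta}\Big).$$
The numerator has norm at most one on $\mathbf 1^\perp$. The denominator is at least $\frac12\big(\frac{1+\sqrt\eta}{1-\sqrt\eta}\big)^r\ge\frac12e^{2r\sqrt\eta}$. To bound $\Gamma$, split (2) at $r=\log(4\kappa)/(4\sqrt\eta)$. To bound $D$, use $\rho_{D-1}\ge1/m$, which follows from (b). ∎

### A.2 Proof of Proposition 2

Proposition 1(a) gives $1\le h\le D$. For $r<h$ we have $\min\{1,\kappa\rho_r^2\}\ge1/625$, so $h\le25\Gamma$.

**(a)** Put $\rho=\rho_h\le1/25$. Choose a symmetric $P$ of range $h$ with $\|P-J\|=\rho$. Let $\Psi(S)=\mathbf 1_S^\top P\mathbf 1_S-|S|/2$. Starting from $S=\mathcal V$, delete vertices one at a time for as long as some deletion increases $\Psi$.

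For the final set, with $s=|S|/m$,
$$s^2+\rho s-s/2\ge\Psi(S)/m\ge\Psi(\mathcal V)/m\ge1/2-\rho .$$
Thus $s^2-0.46s\ge0.46$, which forces $s\ge3/4$. Since no deletion helps, $2(P\mathbf 1_S)_i-P_{ii}\ge1/2$ for $i\in S$. As $P_{ii}\ge-\rho$, this gives $(P\mathbf 1_S)_i\ge1/5$.

Let $\Lambda=\mathrm{diag}(P_{SS}\mathbf 1)$ and $Q=\Lambda^{-1}P_{SS}$. Then $Q\mathbf 1=\mathbf 1$, and
$$Q-J_S=Q(\mathrm{Id}-J_S)=\Lambda^{-1}(P-J)_{SS}(\mathrm{Id}-J_S)$$
has norm at most $5\rho$. The symmetric matrix $W=\mathrm{Id}-(\mathrm{Id}-Q)^\top(\mathrm{Id}-Q)$ has range $2h$ and fixes $\mathbf 1$. It satisfies $\|W-J_S\|\le10\rho+25\rho^2\le11\rho\le\frac12\kappa^{-1/3}$.

**(b)** Process the vertices outside $S$ in any order. Map each to a nearest vertex of $S$ not chosen earlier. Let $S_0$ consist of the vertices of $S$ that are never chosen. Then $|S_0|=2|S|-m\ge m/2$. All of $S_0$ was available at each step, so $\mathrm{dist}(i,\pi(i))\le u_i$.

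**(c)** Proposition 1(b) gives $\alpha_r\le2\rho_r^2$. By monotonicity, $(r+1)^2\min\{1,\kappa\rho_r^2\}\le\Gamma^2$, so $\kappa\rho_r^2<1$ for $r\ge H$. Hence
$$\frac\kappa m\sum_{u_i>H}u_i^2=\kappa H^2\alpha_H+\kappa\sum_{r\ge H}(2r+1)\alpha_r\le2H^2\kappa\rho_H^2+2\sum_{r\ge H}(2r+1)\kappa\rho_r^2\le2\Gamma^2 .$$

**(d)** Let $r\ge2h$, $k=\lfloor r/h\rfloor$ and $I=\{i:u_i\le r\}$. Define $Z\in\mathbb R^{\mathcal V\times S}$ by $Z_{i,\pi(i)}=1$ for $i\in I$, with all other entries zero. Then $\|Z\|^2\le2$ and $\frac{|S|}mZJ_SZ^\top=\frac1m\mathbf 1_I\mathbf 1_I^\top$. The matrix $\frac{|S|}mZW^kZ^\top$ has range $4r$. By (a) and (4),
$$\rho_{4r}\le2\cdot2^{-k}\kappa^{-k/3}+2\sqrt{\alpha_r}.$$
Since $k\ge2$, it follows that $\min\{1,\kappa\rho_{4r}^2\}\le8\cdot4^{-k}+8\min\{1,\kappa\alpha_r\}$. Grouping the terms of (2) in fours gives
$$\Gamma^2\le16\sum_{r\ge0}(2r+1)\min\{1,\kappa\rho_{4r}^2\}\le16\Big(4h^2+8h^2\sum_{k\ge2}(2k+1)4^{-k}+8\sigma^2\Big).$$
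The series equals $17/36$, which proves (d). ∎

## B Proof of Theorem 3

In this appendix $T$ counts communication rounds, and "error" means either metric. Two of the instances follow a common template. Given positive semidefinite quadratic forms $Q_i$ with average $\bar Q$, and a point $x^\star$, set
$$f_i=Q_i-\langle\nabla\bar Q(x^\star),\cdot\rangle.\tag{5}$$
Then $x^\star$ minimizes $F$. Both $G$ and $\mathrm{FEM}$ are of the form $\frac1m\sum_iQ_i(a_i-x^\star)$, where each $a_i$ is the output of some agent.

### B.1 The diameter and the gradient rounds

Take two vertices at distance $D$. For one of them, say $i_0$, at least half of the agents are at distance at least $D/2$ from it. In dimension one, let $f_{i_0}(x)=\frac L2x^2-mLRx$, and let $f_i(x)=\frac L2x^2$ for $i\ne i_0$. Then $x^\star=R$.

If $T<D/2$, those distant agents output $0$, and the error is at least $LR^2/4$. Hence $T\ge D/2$. The same instance shows that at least one gradient round is needed.

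Next give all agents Nesterov's quadratic [11, Theorem 2.1.7 and its proof], for a horizon $k\ge1$ and scaled so that $\|x^\star\|=R$. It is convex and $L$-smooth. At a point supported on the first $j$ coordinates, its gradient is supported on the first $j+1$. Every point supported on the first $k$ coordinates has error at least $3LR^2/(32(k+1)^2)$. So $\Omega(N)$ gradient rounds are needed.

### B.2 A chain built from a dual certificate

**Lemma 8.** Suppose $\rho=\rho_r>0$. There is a symmetric matrix $X$ that vanishes on all pairs with $\mathrm{dist}(i,j)\le r$, has $\lambda=\|X\|\ge\rho/2$ as an eigenvalue, and satisfies $|X|_{jj}\le16/(m\rho^2)$ for all $j$. Here $|X|=(X^2)^{1/2}$.

*Proof.* The number $\rho$ is a spectral-norm distance to a subspace. By duality and symmetrization, there is a symmetric $X$ vanishing on these pairs, with $\|X\|_1\le1$ and $\langle X,J\rangle=\rho$.

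While some $|X|_{jj}$ exceeds $16/(m\rho^2)$, set row and column $j$ of the current matrix to zero. Apply this operation to the positive and negative parts of $X$ and take traces. This shows that the new trace norm is at most $\|X\|_1-|X|_{jj}$. So there are at most $m\rho^2/16$ steps.

By (4), the final matrix has $\|X\|\ge\langle X,J\rangle\ge\rho/2$. Change its sign if necessary. ∎

**Lemma 9.** For each $T$ there is an instance on which the error after $T$ rounds is $\Omega\big(Lh^2R^2/(T+2D)^2\big)$.

*Proof.* Apply Lemma 8 with $r=h-1$, so that $\rho>\kappa^{-1/3}/25$. Put $A=|X|^{1/2}$ and $B=\mathrm{sgn}(X)|X|^{1/2}$. Then $AB=X$ and $A^2=B^2=|X|$.

Let $K=\lfloor T/h\rfloor+2$. The variable has blocks $x_0,\dots,x_{2K-1}\in\mathbb R^m$, and we put $x_{2K}=0$. Define vectors $v_{i,k}$ and forms $Q_i$ by
$$\langle v_{i,k},x\rangle=(Bx_k-Ax_{k+1})_i,\qquad Q_i(x)=\frac\omega2\sum_{k=0}^{2K-1}\langle v_{i,k},x\rangle^2 .$$
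We have $\langle v_{i,k+1},v_{j,k}\rangle=-X_{ij}$, and $\langle v_{i,l},v_{j,k}\rangle=0$ for $|l-k|\ge2$.

*Smoothness.* Since $X_{ii}=0$, the vectors $v_{i,k}$ with a fixed $i$ are orthogonal. Hence $Q_i$ is $2\omega|X|_{ii}$-smooth. Also $\bar Q=\frac\omega{2m}\sum_k\|Bx_k-Ax_{k+1}\|^2$ is $(4\omega\lambda/m)$-smooth. The choice $\omega=m\min\{L/(4\lambda),L_f\rho^2/32\}$ respects both smoothness bounds, and
$$\omega\lambda/m\ge\min\{L/4,L_f\rho^3/64\}\ge10^{-6}L .$$

*The minimizer.* Let $e$ be a unit eigenvector of $X$ for $\lambda$. Put $x_k^\star=c(2K-k)e$ with $c^2=R^2/(2K)^3$, and use (5). Then $\|x^\star\|\le R$, and $Bx_k^\star-Ax^\star_{k+1}=c\sqrt\lambda\,e$ for all $k$. Since $Ae=Be$, the vector $\nabla\bar Q(x^\star)$ lies in the space $\mathcal U$ of vectors supported on block $0$.

*Propagation.* We claim that after $t$ communication rounds and any number of gradient rounds,
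$$\mathcal M_i\subseteq\mathcal U+\mathrm{span}\{v_{j,k}:kh+\mathrm{dist}(i,j)\le t\}.\tag{6}$$
A communication round takes (6) from $t$ to $t+1$, by the triangle inequality.

For a gradient round, it suffices to show that $v_{i,l}$ is orthogonal to the right side of (6) whenever $lh>t$. Such an $l$ is positive, so $v_{i,l}\perp\mathcal U$. Every generator $v_{j,k}$ has $k\le l-1$. If $k=l-1$, then $\mathrm{dist}(i,j)\le t-kh<h$, so $X_{ij}=0$. This proves (6).

Consequently all outputs vanish on the blocks $k\ge K$. The terms $K\le k<2K$ give an error of at least
$$\frac\omega{2m}Kc^2\lambda=\frac{\omega\lambda}m\cdot\frac{R^2}{16K^2}.$$
Finally, $K\le(T+2D)/h$. ∎

### B.3 A chain with links of different lengths

**Lemma 10.** For each $T$ there is an instance on which the error after $T$ rounds is at least $L\sigma^2R^2/(192(T+4D)^2)$.

*Proof.* Distribute a total weight $m$ among the agents greedily, in decreasing order of $u_i$, giving each a weight $c_i\le\kappa$. Then $\frac1m\sum_{u_i>r}c_i=\min\{1,\kappa\alpha_r\}$, so $\frac1m\sum_ic_iu_i^2=\sigma^2$.

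Put $\omega_i=\frac L2(1+c_i)$. These numbers are at most $L_f$ and have mean $L$. Let $\bar u=\sum_i\omega_iu_i/\sum_i\omega_i$. We have $u_i=0$ on $S_0$, and $u_i^2\le3(\frac12\bar u^2+(u_i-\bar u)^2)$ for all $i$. Hence
$$V:=\frac1m\sum_i\omega_i(u_i-\bar u)^2\ge\frac L2\Big(\frac{\bar u^2}2+\frac1m\sum_ic_i(u_i-\bar u)^2\Big)\ge\frac{L\sigma^2}6 .$$

Let $n=2(T+4D)$, and use scalar coordinates $x_s^+,x_s^-$ for integers $|s|\le n+D$. In (5) take
$$Q_i(x)=\frac{\omega_i}4\sum_{|s|\le n}(x^+_{s+u_i}-x^-_{s-u_i})^2,\qquad x_s^{\star\pm}=c(s\mp\bar u),\qquad c^2=\frac{R^2}{8n^3}.$$
The pairs of coordinates in $Q_i$ are disjoint, so $Q_i$ is $\omega_i$-smooth. Also $\|x^\star\|^2\le2(2n+2D+1)c^2(n+2D)^2\le R^2$, because $1\le D\le n/8$. Thus Assumption 1 holds.

At $x^\star$, every difference in $Q_i$ equals $2c(u_i-\bar u)$. So for $|s|\le n-D$, the coordinates of $\nabla\bar Q(x^\star)$ equal $\pm\frac cm\sum_i\omega_i(u_i-\bar u)=0$.

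We claim that after $t\le T$ communication rounds, every vector in $\mathcal M_i$ satisfies
$$x^+_{s+u_i}=x^-_{s-u_i}=0\qquad\text{for }|s|\le n-2D-t .$$
A gradient round preserves this, because $Q_i$ couples only the two members of a pair and the linear term vanishes on these pairs. A communication round shrinks the range of $s$ by at most one at each end, because $|u_i-u_j|\le1$ for neighbors.

Since $|u_i-u_j|\le D$ for all $i,j$, every agent's output vanishes on the pairs of every $Q_i$ with $|s|\le n/2$. The error is therefore at least $nc^2V=VR^2/(8n^2)$. ∎

### B.4 Conclusion of the proof

Suppose $T$ communication rounds suffice on all instances. By Section B.1, $T\ge D/2$, so $T+4D\le9T$. Lemmas 9 and 10 give $T=\Omega(hN)$ and $T=\Omega(\sigma N)$. By Proposition 2(d), $T=\Omega(\Gamma N)$. ∎

## C Proofs for the upper complexity bounds

### C.1 Proof of Proposition 5

(a) The conjugate $f_i^*$ is $(1/L_f)$-strongly convex. So $f_i^*-\frac1\nu\|\cdot\|^2$ is closed, proper and $(0.9/L_f)$-strongly convex, and its conjugate $\phi_i$ is $2L_f$-smooth. If $g=\nabla f_i(a)$, then $a\in\partial f_i^*(g)$. Hence $a-\frac2\nu g\in\partial\phi_i^*(g)$, which is the stated identity.

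(b) Conjugation turns infimal convolution into addition, so $f_i(x)=\min_b\{\phi_i(b)+\frac\nu4\|x-b\|^2\}$. By (a), the minimum is attained at $b=x-\frac2\nu\nabla f_i(x)$.

The reciprocal stiffnesses along relay $i$ sum to $1/\nu+n_i/(\nu n_i)=2/\nu$. For fixed $w_{i,n_i}=b$, Cauchy–Schwarz shows that its quadratic terms have minimum $\frac\nu4\|x-b\|^2$, attained on the segment $[x,b]$.

(c) Since all $f_i$ are convex, the Bregman divergence of $\frac1m\sum_{i\notin\mathcal R}f_i$ is at most that of $F$. Along a displacement $(x,w)$, the divergence of $\Phi$ is thus at most
$$\frac L2\|x\|^2+\frac1m\sum_{i\in\mathcal R}\Big[\nu\|x\|^2+\nu\|w_{i,0}\|^2+\nu n_i\sum_{l=1}^{n_i}(\|w_{i,l}\|^2+\|w_{i,l-1}\|^2)+L_f\|w_{i,n_i}\|^2\Big].$$
This is at most $\frac12\|(x,w)\|_\diamond^2$. ∎

### C.2 Intermediate results

We analyze steps 1–3 of Algorithm 1 for any $P$, $\mathbf x^0$ and $\mathbf y^0$ admissible in (3). This includes the gossip version, where $S=\mathcal V$, $\mathcal R=\emptyset$ and $\Phi=F$.

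Let $z^k=(\bar x^k,w^k)$, where $\bar x^k$ is the mean of the rows of $\mathbf x^k$. Define $\hat z^k$ in the same way. Let $z^\star=(x^\star,w^\star)$ be the minimizer from Proposition 5(b). Write $\mathbf a_\perp=(\mathrm{Id}-J_S)\mathbf a$, and put
$$E_k=\kappa\big(\|\mathbf x^k_\perp\|+\|\hat{\mathbf x}^k_\perp\|+\|\mathbf y^k_\perp\|/L\big),\qquad\mathcal C=2\|z^0-z^\star\|_\diamond^2+\frac{\|\mathbf p^0\|^2}{25L_f}+30000\,LE_0^2 .$$

**Lemma 11.** For all $k\ge1$, $\;\max\{\Phi(z^k)-F^\star,\;LE_k^2\}\le4\mathcal C/(k+1)^2$.

*Proof.* **Step 1: a linear model.** Write $\Phi(z)=\psi_0(z)+\psi_1(B_1z)+\psi_2(B_2z)$ as follows.

- $\psi_0$ collects the terms $\|w_{i,l}-w_{i,l-1}\|^2$.
- $(B_1z)_i=x$ for $i\notin\mathcal R$, and $(B_1z)_i=x-w_{i,0}$ for $i\in\mathcal R$. The function $\psi_1$ applies $f_i/m$ or $\frac\nu{2m}\|\cdot\|^2$, respectively, and sums.
- $(B_2z)_i=w_{i,n_i}$ for $i\in\mathcal R$. The function $\psi_2$ applies $\phi_i/m$ and sums.

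In our normalized norm on families, $\psi_1$ and $\psi_2$ are convex and smooth with constants $\ell_1=\nu$ and $\ell_2=2L_f$. As maps from the norm $\|\cdot\|_\diamond$, we have $\|B_1\|^2\le2/L$ and $\|B_2\|^2\le1/(4\nu)$.

Define
$$e^k_{1,i}=(\hat{\mathbf x}^k_\perp)_{\pi(i)},\qquad\mathbf e_2^k=\tfrac2\nu(\mathbf p^{k-1}-\mathbf p^k),\qquad\mathbf a_j^k=B_j\hat z^k+\mathbf e_j^k .$$
Then $\mathbf g^k=\nabla\psi_1(\mathbf a_1^k)$, and Proposition 5(a) gives $\mathbf p^k=\nabla\psi_2(\mathbf a_2^k)$.

Let $\Lambda_k\le\Phi$ be the affine function obtained by linearizing $\psi_0$ at $\hat z^k$ and $\psi_j$ at $\mathbf a_j^k$. Since $P$ preserves means, the mean of $\mathbf y^k$ is $\frac1m\sum_ig_i^k$. Taking gradients in the $\diamond$ inner product, the updates become
$$z^{k+1}=\hat z^k-\tfrac14\nabla\Lambda_k,\qquad\hat z^{k+1}=z^{k+1}+\tfrac k{k+3}(z^{k+1}-z^k).$$

Put $\Delta_k=\Phi-\Lambda_k\ge0$. For convex $\ell$-smooth $\psi$, the three-point identity gives
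$$\mathcal D_\psi(a,b+e)\le\mathcal D_\psi(a,b)+\tfrac\ell2\|e\|^2+\ell\|e\|\|a-b\| .$$
Apply this to $\psi_1$ and $\psi_2$. Bound each cross term by $\frac14\|z-\hat z^k\|_\diamond^2+\ell_j^2\|B_j\|^2\|\mathbf e_j^k\|^2$. With Proposition 5(c), we obtain
$$\Delta_k(z)\le\|z-\hat z^k\|_\diamond^2+\delta_k,\qquad\delta_k=41\kappa\nu\|\mathbf e_1^k\|^2+2L_f\|\mathbf e_2^k\|^2.\tag{7}$$

Write $\dot{\mathbf g}^k=\mathbf g^k-\mathbf g^{k-1}$ for $k\ge1$ and $\dot{\mathbf g}^0=0$, and define $\dot{\mathbf p}^k$ likewise. The inequality $\mathcal D_\psi(a,b)\ge\|\nabla\psi(a)-\nabla\psi(b)\|^2/(2\ell)$ gives, for $k\ge1$ and all $z$,
$$\Delta_k(z)+\Delta_{k-1}(z)\ge\frac{\|\dot{\mathbf g}^k\|^2}{4\nu}+\frac{\|\dot{\mathbf p}^k\|^2}{8L_f}.\tag{8}$$

**Step 2: the accelerated inequality.** Let $t_k=(k+2)/2$, $\varepsilon_k=\Phi(z^k)-F^\star$ and $\xi^k=z^k+t_k(\hat z^k-z^k)$. Then
$$\xi^{k+1}=z^k+t_k(z^{k+1}-z^k)=\xi^k-\tfrac{t_k}4\nabla\Lambda_k .$$
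For every $z$,
$$\Phi(z^{k+1})-\Phi(z)=\langle\nabla\Lambda_k,z^{k+1}-z\rangle_\diamond+\Delta_k(z^{k+1})-\Delta_k(z).$$
Add $t_k^2-t_k$ times this identity at $z=z^k$ to $t_k$ times the identity at $z=z^\star$. The inner products sum to
$$t_k\langle\nabla\Lambda_k,\xi^{k+1}-z^\star\rangle_\diamond=2\|\xi^k-z^\star\|_\diamond^2-2\|\xi^{k+1}-z^\star\|_\diamond^2-2t_k^2\|z^{k+1}-\hat z^k\|_\diamond^2 .$$
Using (7) on the last term, and $\Delta_k(z^\star)\ge0$, we get
$$\begin{aligned}&t_k^2\varepsilon_{k+1}+2\|\xi^{k+1}-z^\star\|_\diamond^2+t_k^2\Delta_k(z^{k+1})+(t_k^2-t_k)\Delta_k(z^k)\\&\qquad\le(t_k^2-t_k)\varepsilon_k+2\|\xi^k-z^\star\|_\diamond^2+2t_k^2\delta_k .\end{aligned}$$

Fix $T\ge1$ and define $[\mathbf a]^2=\sum_{k=0}^{T-1}t_k^2\|\mathbf a^k\|^2$. We have $t_0=1$, and $t_{k-1}^2\ge t_k^2-t_k\ge t_k^2/3$ for $k\ge1$. Summing over $k<T$ and using (8),
$$t_{T-1}^2\varepsilon_T+\frac{[\dot{\mathbf g}]^2}{12\nu}+\frac{[\dot{\mathbf p}]^2}{24L_f}\le2\|z^0-z^\star\|_\diamond^2+82\kappa\nu[\mathbf e_1]^2+4L_f[\mathbf e_2]^2.\tag{9}$$

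**Step 3: absorbing the errors.** Since $\mathbf p^{-1}=0$,
$$4L_f[\mathbf e_2]^2=\frac{\|\mathbf p^0\|^2+[\dot{\mathbf p}]^2}{25L_f}.$$
Since $\pi$ is at most two-to-one, $\|\mathbf v^k-\mathbf v^{k-1}\|\le\sqrt2\|\dot{\mathbf g}^k\|$ and $\|\mathbf e_1^k\|\le\sqrt2\|\hat{\mathbf x}^k_\perp\|$.

Project (3) onto $\mathbf 1^\perp$. Using $t_{k+1}\le\frac32t_k$ and $M\ge L$, we find
$$\begin{aligned}
[\mathbf y_\perp]&\le\|\mathbf y^0_\perp\|+\tfrac32q[\mathbf y_\perp]+\sqrt2\,q[\dot{\mathbf g}],\\
[\mathbf x_\perp]&\le\|\mathbf x^0_\perp\|+\tfrac32q[\hat{\mathbf x}_\perp]+\tfrac3{8L}[\mathbf y_\perp],\\
[\hat{\mathbf x}_\perp]&\le\tfrac72[\mathbf x_\perp].
\end{aligned}$$
Here $q\le1/4000$ and $E_0/\kappa=2\|\mathbf x^0_\perp\|+\|\mathbf y^0_\perp\|/L$. Substitution gives
$$\max\big\{[\mathbf x_\perp],[\hat{\mathbf x}_\perp],[\mathbf y_\perp]/L\big\}\le2\big(E_0/\kappa+q[\dot{\mathbf g}]/L\big).\tag{10}$$
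Therefore
$$82\kappa\nu[\mathbf e_1]^2\le1312\,\kappa\nu\Big(\frac{E_0^2}{\kappa^2}+\frac{q^2[\dot{\mathbf g}]^2}{L^2}\Big)\le30000\,LE_0^2+\frac{[\dot{\mathbf g}]^2}{24\nu},$$
because $\nu=20\kappa L$ and $1312\cdot400/4000^2<1/24$. Now (9) yields
$$t_{T-1}^2\varepsilon_T+\frac{[\dot{\mathbf g}]^2}{24\nu}\le\mathcal C .$$
This proves the bound on $\Phi$. Taking $T>k$ in (10) also gives
$$t_kE_k\le6\big(E_0+\kappa q\sqrt{24\nu\mathcal C}/L\big)\le\sqrt{\mathcal C/L},$$
which proves the bound on $E_k$. ∎

### C.3 Proof of Theorem 4

Each multiplication by $P$ takes $O(\log(1/q)/\sqrt\eta)$ multiplications by $\mathcal L$. There are at most $2T+j+j'$ of them, which gives the stated cost.

(i) We have $\|\mathbf v^0\|\le\zeta+L_fR$, so $E_0\le\kappa^2q^2R\le R$. Hence $\mathcal C=O(LR^2)$.

By the choice of $j'$, every row of the output is within $\|\mathbf x^T_\perp\|\le E_T/\kappa$ of $\bar x^T$. For convex $\ell$-smooth $\psi$ we have $\mathcal D_\psi(a,c)\le2\mathcal D_\psi(b,c)+\ell\|a-b\|^2$. Apply this to $F$ and to each $f_i$, with $b=\bar x^T$ and $c=x^\star$. With Lemma 11,
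$$\max\{\mathrm{FEM},G\}\le2(F(\bar x^T)-F^\star)+LE_T^2\le\frac{12\,\mathcal C}{(T+1)^2}.\tag{11}$$

(ii) After $T_0\ge2$ iterations, reset the counter and restart from $\mathbf x^0=\hat{\mathbf x}^0:=\hat{\mathbf x}^{T_0}$ and $\mathbf y^0:=\mathbf y^{T_0}$. This initialization is admissible in (3).

Let $U=\|\bar x^0-x^\star\|^2+E_0^2$ at the start of an epoch, so that $\mathcal C=O(LU)$. At the start of the next epoch this quantity is at most
$$\big(2\|\bar x^{T_0}-x^\star\|+\|\bar x^{T_0-1}-x^\star\|\big)^2+4E_{T_0}^2=O\Big(\frac{LU}{\mu T_0^2}\Big),$$
by Lemma 11 and strong convexity. A suitable $T_0=\Theta(\sqrt{L/\mu})$ therefore halves $U$ in each epoch. Initially $U\le2R^2$. By (11), the error at the end of epoch $n$ is $O(2^{-n}\mu R^2)$. ∎

### C.4 Proof of Theorem 6

*Admissibility and cost.* Proposition 2(a) gives $\|W^{12}-J_S\|\le2^{-12}\kappa^{-4}\le q$. After the initialization, $\nabla f_i(0)=\nabla F(0)$ for all $i$. So $\mathbf y^0$ and $\mathbf v^0$ have the same mean, and $E_0=0$.

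Each agent evaluates one gradient per iteration, and the first of these is the one used in the initialization. The two tree computations take at most $4D$ communication rounds.

In each iteration, the exchanges between hosts and non-remote agents take at most $2H$ rounds. Adjacent relay variables are exchanged during the same rounds. The two products with $P$ run in parallel and take at most $24h\le24H$ rounds.

*Accuracy.* Since $\|\nabla F(0)\|\le LR$, we have $\|\mathbf p^0\|\le LR$ and $\|\nabla f_i(x^\star)\|\le2L_fR$. Proposition 5(b) gives $\|w^\star_{i,l}\|\le1.2R$.

Every remote agent has $u_i>H$, and hence $n_i(n_i+1)\le6u_i^2/H^2$. By Proposition 2(c),
$$\beta:=\frac\kappa m\sum_{i\in\mathcal R}\frac{u_i^2}{H^2}\le\frac2{625}.$$
It follows that $M\le(1+40\beta)L$, and
$$\|z^0-z^\star\|_\diamond^2\le(1+40\beta+80\cdot6\cdot1.44\,\beta)LR^2\le3.4LR^2 .$$
Thus $\mathcal C\le6.8LR^2+LR^2/25\le7LR^2$. By Proposition 5(b) and Lemma 11,
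$$F(\bar x^T)-F^\star\le\Phi(z^T)-F^\star\le\frac{28LR^2}{(T+1)^2}.$$
All agents output $\bar x^T$, and $\nabla F(x^\star)=0$. So both metrics equal $F(\bar x^T)-F^\star$. ∎
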